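# Unstable Factors of Stable Free Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela proved that a free product of stable groups is stable, and Jaligot asked whether a stable free product, or amalgam, can have an unstable factor. For every relation $R\subset\mathbb Z^2$ we construct two countable torsion-free groups in which $R$ is existentially definable. The first becomes an elementary extension of a free group when a single square root is adjoined. This answers the question for amalgams over a malnormal cyclic subgroup. For the second group, $G$, the relation stays definable in $G*H$ whenever $H$ has no involution. If $H$ has an involution, then $G*H$ is an increasing union of hyperbolic towers over $F_3*H$. Granting the tower theorem over free products, which we quote and do not prove, $G*\mathbb Z_2$ is elementarily equivalent to $\mathbb Z*\mathbb Z_2$, and hence stable, although $G$ may interpret arithmetic.

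&nbsp;

The solution of Tarski's problem ([Se6], [Kh-My]) was followed by Sela's proof that free groups and torsion-free hyperbolic groups are stable [Se8]. E. Jaligot asked whether stability passes from two groups to their free product. That question motivated the construction of Makanin–Razborov diagrams over free products [Ja-Se], and Sela answered it affirmatively in [Se10]. Jaligot then posed the converse ([Ja], question 1): can $G*H$ be stable while $G$ is unstable? He noted that the same question makes sense for amalgamated products.

A factor need not be definable in a free product, but a quantifier-free formula that is unstable in $G$ remains unstable in $G*H$. An example must therefore use quantifiers, and the second factor must supply witnesses that are missing from $G$. It has to do so without satisfying any relation that links it to $G$.

Our observation is that an involution does this. Consider the equation
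$$a\cdot pa^2p^{-1}\cdot qa^{-3}q^{-1}=y^2,\qquad y\ne1 .$$
If $a$ is a primitive element of a free group, there is no solution. We adjoin solutions for a prescribed set of elements $a$, and show that no other element in the family under consideration acquires one. This encodes an arbitrary relation. In the presence of an involution $s$, however, every $a$ has the solution $p=q=1$, $y=s$. That solution turns each adjoined surface into a hyperbolic floor, and such floors are invisible to first order formulas.

In §1 we construct the groups. In §2 we prove that the prescribed relation is definable in them, and in their free products with groups that have no involution (theorem 8). In §3 we obtain a group that interprets arithmetic and becomes elementarily free after one square root is adjoined (theorem 11). In §4 we show that an involution hides the relation from all existential formulas over the base (proposition 12), and deduce the answer to Jaligot's question for free products (theorem 14).

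**What is assumed.** The arguments of §§1–2 and of proposition 12 use only standard facts on surfaces and trees. Theorem 11 uses the published tower theorem for torsion-free hyperbolic groups. Theorem 14 needs the tower theorem over free products, theorem 13, which we attribute to the preprint [Se10]. We have not been able to recheck that statement against the text of [Se10], and we do not reprove it. Theorem 14 should therefore be read as conditional on theorem 13.

Surfaces attached along several powers of one element are the *parachutes* of Guirardel, Levitt and Sklinos [Gu-Le-Sk], who study them in torsion-free hyperbolic groups. Arbitrary patterns were encoded in limits of hyperbolic groups, by a different method, in [Ja-Mu-Ne]. Halevi and Shelah [Ha-Sh] showed that stability is not inherited by subgroups of finite index.

## §1. Groups Associated with a Relation

Let $\Sigma$ be the projective plane with three open discs removed. Then $\chi(\Sigma)=-2$, and
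$$Q=\pi_1(\Sigma)=\langle\gamma_1,\gamma_2,\gamma_3,\eta\mid\gamma_1\gamma_2\gamma_3=\eta^2\rangle$$
is free of rank 3. The conjugates of the subgroups $\langle\gamma_i\rangle$ are its *boundary subgroups*.

We carry out two constructions in parallel.

- In *case I*, $F$ is free on $c,d,e$, and $z=1$.
- In *case II*, $F$ is free on $c,d,e,z$.

**Definition 1.** For $r=(m,n)\in\mathbb Z^2$ set
$$a_r=c^med^n,\qquad b_{r,1}=a_r,\qquad b_{r,2}=a_r^2,\qquad b_{r,3}=a_r^{-3}z .$$
Given $R\subset\mathbb Z^2$, let
$$G_R=\big\langle F,\ p_r,q_r,y_r\ \ \big|\ \ b_{r,1}\cdot p_rb_{r,2}p_r^{-1}\cdot q_rb_{r,3}q_r^{-1}=y_r^2\quad(r\in R)\big\rangle .$$
We write $G_R^{I}$ or $G_R^{II}$ when the case matters.

The group $G_R$ is the fundamental group of a graph of groups with a central vertex group $F$ and a copy $Q_r$ of $Q$ for each $r\in R$. Three edges join $Q_r$ to $F$, and they identify $\gamma_i$ with $b_{r,i}$. In particular, $G_R$ is countable and torsion-free.

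Let $H$ be any group, possibly trivial, and set
$$B=F*H,\qquad\Gamma=G_R*H .$$
Then $\Gamma$ has the same decomposition, with $B$ at the central vertex. Let $T$ be its Bass–Serre tree, and let $v_0$ be the vertex stabilized by $B$. We call the translates of $v_0$ *base vertices*, and the other vertices *surface vertices*. Exponent sums of elements of $B$ are computed after projecting to $F$.

**Lemma 2.**

(i) *A non-trivial element of $\Gamma$ fixes at most one base vertex. Equivalently, $B$ is malnormal in $\Gamma$.*

(ii) *The centralizers of $c$ and $d$ in $\Gamma$ are $\langle c\rangle$ and $\langle d\rangle$.*

(iii) *If $r\notin R$, then $a_r$ fixes no edge of $T$.*

*Proof:* The edges at a surface vertex correspond to the boundary lines of the universal cover of $\Sigma$. Distinct boundary lines have stabilizers that intersect trivially. A segment joining two distinct base vertices contains two distinct edges at some surface vertex, which proves (i).

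By (i), the centralizer of a non-trivial element of $B$ lies in $B$. Both $\langle c\rangle$ and $\langle d\rangle$ are free factors of $B$, so (ii) follows.

If $a_r$ fixes an edge, it fixes an edge at $v_0$. It is then conjugate in $B$ to $b_{r',i}^k$ for some $r'\in R$. The exponent sums of $e$ in $b_{r',1},b_{r',2},b_{r',3}$ are $1,2,-3$, so $i=k=1$. The exponent sums of $c$ and $d$ now give $r=r'$. This proves (iii). $\square$

## §2. Definability of the Relation

We need to know that attaching surfaces for $r\in R$ creates no solutions for $r\notin R$.

**Definition 3.** Let $S$ be a compact connected surface. A homomorphism from $\pi_1(S)$ is *non-pinching* if it kills no two-sided simple closed curve other than the null-homotopic ones. In particular, it kills no essential boundary component.

We use the standard construction of curves dual to an action on a tree.

**Lemma 4** (cf. [Mo-Sh], III.2.6). *Let $\pi_1(S)$ act without inversions on a simplicial tree, and suppose that the group of each boundary component fixes a vertex. Then there is a finite, possibly empty, family of disjoint two-sided simple closed curves in $S$, none null-homotopic, such that the group of each curve fixes an edge and the group of each complementary piece fixes a vertex.*

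In particular, suppose that the action comes from a non-pinching homomorphism into a group that acts with trivial edge stabilizers. Then the family is empty, and the image fixes a vertex.

The next lemma is also standard (see [Pe], section 3). We include its proof.

**Lemma 5.** *Let $P$ be a compact connected surface with non-empty boundary, other than a disc. Let $\rho:\pi_1(P)\to Q$ be non-pinching, and suppose that it maps the group of each boundary component into a boundary subgroup of $Q$. Then either the image of $\rho$ lies in a boundary subgroup, or $\chi(P)\le-2$.*

*Proof:* Let $J$ be the image. If $J$ has finite index in $Q$, its rank is at least 3. Since $\pi_1(P)$ is free of rank $1-\chi(P)$, we get $\chi(P)\le-2$.

Otherwise the cover of $\Sigma$ corresponding to $J$ is non-compact. Take a compact core that contains all of its compact boundary components. This core has at least one further boundary component. Hence $J$ is the free product of a free group and the groups of the compact boundary components of the cover.

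Thus $J$ acts on a tree with trivial edge stabilizers, whose non-trivial vertex stabilizers are the non-trivial intersections of $J$ with boundary subgroups of $Q$. By lemma 4, $J$ fixes a vertex. $\square$

**Lemma 6.** *Let $S$ be a compact connected surface with boundary, with $-2\le\chi(S)<0$, and let $\rho:\pi_1(S)\to\Gamma$ be non-pinching. Suppose that the group of every boundary component fixes a base vertex of $T$, and that one of these groups fixes no edge. Then the image of $\rho$ fixes a base vertex.*

*Proof:* Cut $S$ along the curves given by lemma 4. No piece is a disc, so every piece has non-positive Euler characteristic. The pieces are $\pi_1$-injective, so $\rho$ is non-pinching on each of them.

Suppose that the group of a piece $P$ fixes no base vertex. It then fixes a surface vertex $w$. The group of each boundary curve of $P$ fixes $w$, and it also fixes an edge or a base vertex. Hence it fixes an edge at $w$. The whole group of $P$ fixes no edge at $w$, so lemma 5 gives $\chi(P)\le-2$.

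It follows that every other piece is an annulus or a Möbius band. Every boundary component of $S$ is therefore freely homotopic to a boundary curve of $P$, and so its group fixes an edge. This contradicts the hypothesis.

Thus the stabilizer of each lifted piece in the universal cover of $S$ fixes a base vertex. That vertex is unique by lemma 2(i). The stabilizers of two adjacent lifted pieces share an element with non-trivial image, so they fix the same base vertex. The resulting equivariant map from lifted pieces to base vertices is therefore constant, and its value is fixed by the image of $\rho$. $\square$

Let $\varphi(x)$ be the existential formula
$$\exists p,q,y\quad\big(\,x\cdot px^2p^{-1}\cdot qx^{-3}zq^{-1}=y^2\ \wedge\ y\ne1\,\big).$$

**Proposition 7.** *Suppose that $H$ has no involution. In both cases, $\varphi(a_r)$ holds in $\Gamma$ if and only if $r\in R$.*

*Proof:* If $r\in R$, then $p_r,q_r,y_r$ are witnesses.

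Let $r\notin R$, write $b_i=b_{r,i}$, and suppose that $p,q,y\in\Gamma$ solve the equation. They define a homomorphism $\rho:Q\to\Gamma$ by
$$\gamma_1\mapsto b_1,\qquad\gamma_2\mapsto pb_2p^{-1},\qquad\gamma_3\mapsto qb_3q^{-1},\qquad\eta\mapsto y .$$
Let $J$ be its image.

We first reduce to a non-pinching map. Suppose that $\rho$ kills a two-sided simple closed curve $\alpha$ that is not null-homotopic. After the three holes are filled, $\alpha$ bounds a disc $D$ in the projective plane, and $D$ contains at least one hole.

The disc cannot contain exactly one hole, because every $b_i$ is non-trivial. If it contained exactly two, some $b_i$ would be conjugate in $\Gamma$ to $b_j^{\pm1}$, with $i\ne j$. By lemma 2(i) they would be conjugate in $B$, and the exponent sums of $e$ rule this out.

So $D$ contains all three holes, and the other side of $\alpha$ is a Möbius band. The image of its core has trivial square. Since $\Gamma$ has no involution, that image is trivial. Hence, up to conjugacy, $J$ is the image of the group of the pair of pants $D\cap\Sigma$. The restriction of $\rho$ to this pair of pants is non-pinching, because each of its essential simple closed curves is parallel to the boundary.

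In all cases, then, $J$ is the non-pinching image of the group of a surface $S$, where $S$ is $\Sigma$ or a pair of pants. The boundary components of $S$ map to conjugates of $b_1^{\pm1},b_2^{\pm1},b_3^{\pm1}$.

By lemma 2(iii) and lemma 6, $J$ fixes a base vertex. Since $a_r\in J$, that vertex is $v_0$. Hence $y\in B$, and malnormality gives $p,q\in B$.

In case II this is already impossible. The exponent sum of $z$ is 1 on the left side of the equation, and even on the right side.

In case I, write
$$B=\langle a_r\rangle*\big(\langle c,d\rangle*H\big).$$
The boundary components of $S$ are elliptic in this free product, so $J$ is elliptic by lemma 4. Since $a_r\in J$, we have $J\le\langle a_r\rangle$, and so $y=a_r^k$. The exponent sum of $e$ gives $2k=1+2-3=0$. Thus $y=1$, and $\varphi(a_r)$ fails. $\square$

**Theorem 8.** *Let $R\subset\mathbb Z^2$, and let $H$ be a possibly trivial group without involutions. In both cases, the bipartite graph $(\mathbb Z,\mathbb Z;R)$ is definable in $G_R*H$ by existential formulas with parameters in $F$. The formulas depend neither on $R$ nor on $H$.*

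*In particular, for a suitable recursive $R$, all these groups, including $G_R$, interpret $(\mathbb N,+,\cdot)$ with parameters and are unstable.*

*Proof:* By lemma 2(ii), the equations $[u,c]=1$ and $[v,d]=1$ define $\langle c\rangle$ and $\langle d\rangle$. By proposition 7, the formula $\varphi(uev)$ defines on $\langle c\rangle\times\langle d\rangle$ the set
$$\{(c^m,d^n)\mid(m,n)\in R\}.$$

The choice $R=\{(m,n)\mid m<n\}$ already gives the order property. For the last assertion, take a computable graph that interprets arithmetic, enumerate its vertices and its edges by $\mathbb Z$, and let $R$ be the incidence relation. $\square$

## §3. Adjoining a Square Root

We need only the following special case of Sela's hyperbolic floors (see [Pe], [Gu-Le-Sk]).

**Definition 9.** A group $K'$ is a *hyperbolic floor* over a subgroup $K$ if the following conditions hold.

(i) $K'$ is the fundamental group of a graph of groups with two vertex groups, $K$ and $\pi_1(S)$, where $S$ is a compact surface with non-empty boundary and $\chi(S)\le-2$. There is one edge for each boundary component of $S$, and it identifies the group of that component with an infinite cyclic subgroup of $K$.

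(ii) There is a retraction $K'\to K$ under which the image of $\pi_1(S)$ is not virtually abelian.

**Theorem 10** ([Se6], [Se7]; see [Gu-Le-Sk] for this formulation). *Let $K$ be a non-abelian torsion-free hyperbolic group, and let $K'$ be a hyperbolic floor over $K$. Then $K$ is an elementary subgroup of $K'$.*

Such a group $K'$ is again torsion-free hyperbolic by the combination theorem [Be-Fe], so theorem 10 can be applied repeatedly.

**Theorem 11.** *For every $R\subset\mathbb Z^2$, the subgroup $\langle z\rangle$ is malnormal in $G_R^{II}$, and the amalgam*
$$\Delta_R=G_R^{II}*_{z=t^2}\langle t\rangle$$
*is an elementary extension of the free group on $c,d,e,t$. In particular $\Delta_R$ is stable, although for a suitable $R$ its factor $G_R^{II}$ interprets arithmetic.*

*Proof:* The subgroup $\langle z\rangle$ is malnormal in $F$, and $F$ is malnormal in $G_R^{II}$ by lemma 2(i).

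The group $\Delta_R$ is obtained from the graph of groups of $G_R^{II}$ by replacing the central vertex group with
$$K_0=F*_{z=t^2}\langle t\rangle=F(c,d,e,t).$$
Enumerate $R$, and let $K_j$ be the subgroup obtained by attaching the first $j$ surfaces to $K_0$.

Let $r$ index the next surface. Since $b_{r,1}b_{r,2}b_{r,3}=z=t^2$, the assignment
$$p_r\mapsto1,\qquad q_r\mapsto1,\qquad y_r\mapsto t$$
defines a retraction $K_{j+1}\to K_j$. It maps $Q_r$ onto $\langle a_r,t\rangle$, which is free of rank 2. Thus $K_{j+1}$ is a hyperbolic floor over $K_j$.

By theorem 10, the groups $K_j$ form an elementary chain. Its union $\Delta_R$ is an elementary extension of $K_0$, and is stable by [Se8]. The assertion about $G_R^{II}$ is theorem 8 with $H=1$. $\square$

## §4. Free Products with an Involution

From now on $G_R=G_R^{I}$. Here $z=1$, so an involution can play the role of the square root $t$, and no amalgamation is needed.

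The retraction we use kills the boundary of a Möbius band, and its image has torsion. We first check that this forces no relation on the attached surfaces.

We use Baumslag's lemma on large powers [Ba] in the following form. Let a group act on a tree with trivial edge stabilizers, and let $u_1,\dots,u_k$ be hyperbolic elements, with $k\ge1$. If $u_i$ and $g_iu_{i+1}g_i^{-1}$ have distinct axes for $1\le i<k$, then
$$g_0u_1^{N_1}g_1\cdots u_k^{N_k}g_k\ne1$$
whenever all the $|N_i|$ are large. We apply it to a tree for $B=F*H$ that has trivial edge stabilizers, and whose non-trivial vertex stabilizers are the conjugates of $H$.

**Proposition 12.** *Suppose that $H$ contains an involution $s$. Then every finite subset of $G_R*H$ is mapped injectively by some retraction onto $F*H$. Consequently, an existential formula with parameters in $F*H$ holds in $G_R*H$ if and only if it holds in $F*H$.*

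*Proof:* Fix $r\in R$, and write $a,p,q,y$ for $a_r,p_r,q_r,y_r$. Set
$$\zeta=y^{-1}a,\qquad\alpha_1=\zeta^{-1}a\zeta,\qquad\alpha_2=pap^{-1},\qquad\alpha_3=qaq^{-1}.$$
The defining relation becomes $\zeta^2\alpha_1^{-1}\alpha_2^2\alpha_3^{-3}=1$. We may therefore replace the vertex group $Q_r$ by
$$\hat Q=\langle\zeta,\alpha_1,\alpha_2,\alpha_3\mid\zeta^2\alpha_1^{-1}\alpha_2^2\alpha_3^{-3}=1\rangle,$$
joined to $B$ by three edges that identify $\alpha_i$ with $a$.

The group $\hat Q$ is free on $\zeta,\alpha_2,\alpha_3$, and $\alpha_1=\alpha_2^2\alpha_3^{-3}\zeta^2$. The $\alpha_i$ have pairwise non-proportional primitive images in the abelianization. Hence $\alpha_i$ commutes with $x\alpha_jx^{-1}$ only if $i=j$ and $x\in\langle\alpha_i\rangle$.

Let $L=\langle a\rangle*\langle s\rangle\le B$. Call a homomorphism $\hat Q\to L$ *admissible* if it maps every $\alpha_i$ to a conjugate of $a$. One admissible homomorphism is
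$$\zeta\mapsto sa,\qquad\alpha_1\mapsto(sa)^{-1}a(sa),\qquad\alpha_2,\alpha_3\mapsto a .$$

*The first twist.* Put $\alpha_1'=\alpha_2^{-2}\alpha_1\alpha_2^2$. The relation of $\hat Q$ reads
$$(\zeta^2\alpha_2^2)\,\big((\alpha_1')^{-1}\alpha_3^{-3}\big)=1 .$$
The first bracket maps to $g=sasa^3$. Conjugating the images of $\alpha_1'$ and $\alpha_3$ by $g^N$ therefore gives another admissible homomorphism, $\rho$.

No non-trivial power of $g$ is conjugate to a power of $a$ or of $sa$. By ping-pong, for large $N$ the map $\rho$ is injective on both of the rank 2 free groups
$$U=\langle\zeta,\alpha_3\rangle,\qquad V=\langle\alpha_1',\alpha_2\rangle=\langle\alpha_1,\alpha_2\rangle .$$

*The second twist.* We have $\hat Q=U*_{\langle\delta\rangle}V$, where $\delta=\zeta^{-2}\alpha_3^3=\alpha_1^{-1}\alpha_2^2$. The element $h=\rho(\delta)$ has exponent sum 1 in $a$. It is therefore neither a proper power nor conjugate to its inverse, and the stabilizer of its axis in $L$ is $\langle h\rangle$.

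By injectivity on $U$ and $V$, no element of $(U\cup V)\setminus\langle\delta\rangle$ maps into $\langle h\rangle$. Conjugate $\rho|_V$ by $h^M$ and leave $\rho|_U$ unchanged. By Baumslag's lemma, for large $M$ this admissible homomorphism is injective on any prescribed finite subset of $\hat Q$.

*Twists along the edges.* Take finitely many non-trivial elements of $G_R*H$, and write them as reduced paths in the graph of groups with vertex groups $B$ and $\hat Q_r$. Elements of $B$ survive under every retraction, so we ignore them.

A passage through $\hat Q_r$ enters along an edge $i$, reads an element $x$, and leaves along an edge $j$. Since the path is reduced, $[\alpha_i,x\alpha_jx^{-1}]\ne1$. Choose admissible homomorphisms $\rho_r$ that kill none of these finitely many commutators. Choose $\tau_{r,i}$ with $\tau_{r,i}\rho_r(\alpha_i)\tau_{r,i}^{-1}=a_r$.

Send the $i$-th edge from $B$ to $\hat Q_r$ to $a_r^{iN}\tau_{r,i}$. Together with the $\rho_r$, this defines a retraction onto $B$. A passage as above maps to
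$$a_r^{iN}\,\big(\tau_{r,i}\rho_r(x)\tau_{r,j}^{-1}\big)\,a_r^{-jN}.$$
Its middle term lies outside $\langle a_r\rangle$, which is the stabilizer of the axis of $a_r$.

Between two passages we read $a_r^{-jN}\,b\,a_{r'}^{kN}$, with $b\in B$. The elements $a_r$ and $ba_{r'}b^{-1}$ have distinct axes unless $r=r'$ and $b\in\langle a_r\rangle$. In that case $j\ne k$, since the path is reduced, and the three terms combine into one large power of $a_r$. By Baumslag's lemma, all the chosen elements survive for large $N$. $\square$

To pass from existential formulas to all formulas, we need the analogue of theorem 10 over free products. We attribute it to section 7 of [Se10], where theorem 7.2 is the corresponding statement for a free factor. It is the unchecked input mentioned in the introduction.

**Theorem 13** (tower theorem over free products). *Let $K=A_1*A_2$ be a non-trivial free product other than $\mathbb Z_2*\mathbb Z_2$. Let $K'$ be a hyperbolic floor over $K$, and suppose that the retraction does not map the surface group into a conjugate of a factor. Then $K$ is an elementary subgroup of $K'$.*

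We also use two other results of [Se10]. For $K$ as above and a free group $F'$, the groups $K$ and $K*F'$ are elementarily equivalent (theorem 7.2). A free product of two stable groups is stable (theorem 8.1).

**Theorem 14.** *Assume theorem 13. There is a countable, recursively presented, torsion-free group $G$ such that, for every group $H$:*

(i) *if $H$ has no involution, then $G*H$ interprets arithmetic with parameters;*

(ii) *if $H$ has an involution, then $G*H$ is elementarily equivalent to $\mathbb Z*H$, and so is stable whenever $H$ is stable.*

*In particular, $G*\mathbb Z_2$ is stable and its factor $G$ is unstable.*

*Proof:* Let $G=G_R$, with $R$ as in the last assertion of theorem 8. That theorem gives (i), without using theorem 13.

For (ii), let $s\in H$ be an involution. Enumerate $R$, let $R_j$ consist of its first $j$ elements, and set $K_j=G_{R_j}*H$. If $r$ is the next element of $R$, then
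$$p_r\mapsto1,\qquad q_r\mapsto1,\qquad y_r\mapsto s$$
defines a retraction $K_{j+1}\to K_j$, because $a_ra_r^2a_r^{-3}=1=s^2$.

This retraction maps $Q_r$ onto $\langle a_r\rangle*\langle s\rangle\cong\mathbb Z*\mathbb Z_2$. That subgroup is not virtually abelian, and it is not conjugate into $G_{R_j}$ or into $H$. By theorem 13, the groups $K_j$ form an elementary chain.

The union of the chain is $G*H$, which is therefore an elementary extension of $F_3*H$. Theorems 7.2 and 8.1 of [Se10] complete the proof. $\square$

For Jaligot's question alone, it is enough to know that $K$ and $K'$ in theorem 13 are elementarily equivalent. Indeed, let $R^k=\{(m,n)\mid0\le m<n\le k\}$, and let $G$ be a non-principal ultraproduct of the groups $G_{R^k}$. It is unstable by theorem 8 and Łoś's theorem. Each $G_{R^k}*\mathbb Z_2$ is obtained from $F_3*\mathbb Z_2$ by finitely many floors, so it is elementarily equivalent to $\mathbb Z*\mathbb Z_2$. By theorem 6.3 of [Se10], a sentence over non-trivial, non-dihedral free products is uniformly equivalent to a Boolean combination of sentences over the factors. Hence $G*\mathbb Z_2$ is also elementarily equivalent to $\mathbb Z*\mathbb Z_2$.

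Theorem 8 shows that the involution is essential to this construction. We do not know whether a stable free product without involutions can have an unstable factor, or whether an unstable factor can be finitely generated.
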